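\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bbm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PROB}{\mathbb{P}}
\newcommand{\IND}{\mathbbm{1}}
\newcommand{\inr}[1]{\left\langle #1 \right\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\argmin}{\mathop{\mathrm{argmin}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Estimators of the mean of a kernel with Gaussian chaos deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}
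\maketitle

\begin{abstract}
We consider the estimation of $\E h(X_1,\ldots,X_q)$ from $N$ independent, identically distributed observations, a task usually given to a $U$-statistic. We construct an estimator whose deviations are no larger than those of the corresponding Gaussian chaos, up to a factor that depends only on $q$. Square integrability is the only condition on the kernel $h$. The estimator extends the multivariate median of means of Lugosi and Mendelson to arrays, by way of Brouwer's fixed point theorem.
\end{abstract}

\section{Introduction}

Let $X_1,\ldots,X_N$ be independent observations with an unknown distribution $P$ on a Polish space $\cX$, and let $h:\cX^q\to\R$ be a kernel with $\E h^2(X_1,\ldots,X_q)<\infty$. Our aim is to estimate
\[
\theta=\E h(X_1,\ldots,X_q)~.
\]
Collision probabilities, subgraph densities, kernel measures of dependence and polynomials of a mean vector are all of this form. Given $\delta\in(0,1)$, we look for an estimator whose error is as small as possible with probability at least $1-\delta$. Throughout, $L=\log(2/\delta)$, $[q]=\{1,\ldots,q\}$, and $C_q$ denotes constants that depend only on $q$.

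The classical estimator is Hoeffding's $U$-statistic $U_N$, the average of $h$ over all $q$-tuples of distinct observations \cite{Hoe48}. It is analyzed through the decomposition
\[
h=\theta+\sum_{\emptyset\ne S\subset[q]}h_S~,\qquad
h_S=\prod_{j\in S}(\mathrm{Id}-P_j)\prod_{j\notin S}P_j\,h~,
\]
where $P_j$ integrates out the $j$-th variable. The function $h_S$ depends only on the variables in $S$, and its integral with respect to any one of them is zero. For a partition $\cP$ of $S$, written $\cP\vdash S$, let
\[
\|h_S\|_{\cP}=\sup\Big\{\E\Big[h_S\prod_{I\in\cP}t_I\big((X_i)_{i\in I}\big)\Big]:\ \E t_I^2\le1\ \text{ for all } I\in\cP\Big\}~.
\]
The partition with one part gives the $L_2$ norm $\|h_S\|_2$, and partitions with two parts give operator norms. Refining a partition can only decrease the norm.

If $h$ is symmetric and its first nonzero component has order $j$, then $N^{j/2}(U_N-\theta)$ converges in distribution to a Gaussian chaos whose coefficient tensor is a multiple of $h_{[j]}$ (see Dynkin and Mandelbaum \cite{DyMa83}). Lata{\l}a \cite{Lat06} determined the moments and tails of Gaussian chaoses up to constants. For small $\delta$, the $(1-\delta)$-quantile of the absolute value of the limit is of order $\sum_{\cP}L^{|\cP|/2}\|h_{[j]}\|_\cP$. The Gaussian benchmark for our problem is therefore
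\begin{equation}\label{eq:delta}
\Delta=\sum_{\emptyset\ne S\subset[q]}N^{-|S|/2}\sum_{\cP\vdash S}L^{|\cP|/2}\,\|h_S\|_\cP~.
\end{equation}
For $q=1$ this is the standard deviation times $\sqrt{L/N}$. For $q=2$ it is the Hanson--Wright type expression
\begin{equation}\label{eq:two}
\big(\|h_{\{1\}}\|_2+\|h_{\{2\}}\|_2\big)\sqrt{\frac LN}
+\|h_{\{1,2\}}\|_2\frac{\sqrt L}{N}+\|h_{\{1,2\}}\|_{\op}\frac LN~.
\end{equation}

The $U$-statistic does not meet this benchmark for finite $N$. Gin\'e, Lata{\l}a, and Zinn \cite{GiLaZi00} proved that, for a bounded kernel of order two with $h-\theta=h_{\{1,2\}}$, its error is at most a constant times \eqref{eq:two} plus
\[
\sup_x\|h_{\{1,2\}}(x,\cdot)\|_2\,(L/N)^{3/2}+\|h_{\{1,2\}}\|_\infty\,(L/N)^2
\]
(we take $h$ symmetric here). Adamczak \cite{Ada06} extended this to every order. The additional terms may dominate even when $h$ is bounded, and under a second moment alone the tails of $U_N$ may be polynomial.

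Joly and Lugosi \cite{JoLu16} proposed an estimator for heavy-tailed kernels. They divide the sample into about $L$ blocks, average $h$ over each $q$-tuple of distinct blocks, and take the median of these averages. If $h$ is symmetric and its components of order less than $j$ vanish, the error is at most
\begin{equation}\label{eq:jl}
C_q\,\|h-\theta\|_2\,(L/N)^{j/2}
\end{equation}
with probability $1-\delta$. Variants with random blocks \cite{LaClBe19} and for matrix-valued kernels \cite{MiWe20} have been studied since. As far as we know, \eqref{eq:jl} remains the best dependence on $\delta$ available for the degenerate part of a general square-integrable kernel.

The bound \eqref{eq:jl} multiplies the largest norm by the largest power of $L$, whereas \eqref{eq:delta} keeps the two apart. For example, let $P$ be uniform on $\mathbb Z/n\mathbb Z$ and $h=\IND_{\{x_1+\cdots+x_q=0\}}$. Then $h-\theta=h_{[q]}$ has $L_2$ norm of order $n^{-1/2}$, and its other partition norms are at most $1/n$. For large $n$, \eqref{eq:jl} exceeds $\Delta$ by a factor of order $L^{(q-1)/2}$.

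A gap of the same kind once existed for the mean of a random vector with covariance matrix $\Sigma$ and top eigenvalue $\lmax$. The geometric median of means has error $\sqrt{\Tr(\Sigma)L/N}$ (Minsker \cite{Min15}), and Lugosi and Mendelson \cite{LuMe19} lowered this to the Gaussian rate $\sqrt{\Tr(\Sigma)/N}+\sqrt{\lmax L/N}$.

Here we close the gap for kernels of every order. We prove that there is an estimator $\wh\theta_N$ such that, for every $P$, every square-integrable $h$ and all $N\ge C_qL$, with probability at least $1-\delta$,
\[
|\wh\theta_N-\theta|\le C_q\,\Delta~.
\]
The estimator requires no information on the norms of $h$ or on its degeneracy, and it applies to vector-valued kernels as well. We also show that, for estimators based on the values of the kernel, no better bound of the form \eqref{eq:delta} is possible.

The construction starts from the key idea of \cite{LuMe19}. With probability $1-\delta$, in all directions at once, most of the roughly $L$ block means behave well, although the exceptional blocks vary with the direction. One then selects the candidate that a majority of blocks confines to the smallest set. For a kernel, the relevant directions depend on which blocks are retained, so this reasoning becomes circular. We resolve the circularity with a fixed point argument.

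Section \ref{sec:est} defines the estimator and states the results, and Section \ref{sec:proof} contains the proofs. The last section gives an efficient algorithm for $q=2$.

\section{The estimator}\label{sec:est}

From now on $h$ may take values in $\R^d$, with $\E\|h\|^2<\infty$. Put $H_0=\R^d$ and $H_j=L_2(P)$ for $j\in[q]$, and let $H_I$ be the Hilbert tensor product of the spaces $H_j$, $j\in I$. Then $h_S\in H_{S_0}$, where $S_0=S\cup\{0\}$. For $\cP\vdash S_0$, define
\[
\|h_S\|_\cP=\sup\Big\{\Big\langle h_S,\bigotimes_{I\in\cP}t_I\Big\rangle:\ t_I\in H_I,\ \|t_I\|\le1\Big\}
\]
and
\[
\ol\Delta=\sum_{\emptyset\ne S\subset[q]}N^{-|S|/2}\sum_{\cP\vdash S_0}L^{(|\cP|-1)/2}\,\|h_S\|_\cP~.
\]
When $d=1$, removing the index $0$ from a partition does not change the norm, so $\Delta\le\ol\Delta\le C_q\Delta$.

Let $\kappa\ge8$ be an integer that depends only on $q$; it is specified in Section \ref{sec:proof}. Set
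\[
\ell=\lceil L\rceil~,\qquad k_j=\kappa^{q+1-j}\ell\quad(j\in[q])~,\qquad k=k_1+\cdots+k_q~.
\]
Assume that $N\ge k$, and take disjoint blocks $B_1,\ldots,B_k\subset[N]$ of size $m=\lfloor N/k\rfloor$. Divide $[k]$ into \emph{teams} $J_1,\ldots,J_q$ with $|J_j|=k_j$. The estimator uses the data only through the array
\[
M_{a_1\ldots a_q}=\frac1{m^q}\sum_{i_1\in B_{a_1}}\cdots\sum_{i_q\in B_{a_q}}h(X_{i_1},\ldots,X_{i_q})~,\qquad a_j\in J_j~.
\]
For $w\in[0,1]^k$, write $w(J)=\sum_{a\in J}w_a$. We call $w$ \emph{heavy} if $w(J_j)\ge k_j/2$ for every $j$. A heavy vector defines the weighted average
\[
M(w)=\sum_{a_1\in J_1}\cdots\sum_{a_q\in J_q}\frac{w_{a_1}}{w(J_1)}\cdots\frac{w_{a_q}}{w(J_q)}\,M_{a_1\ldots a_q}~.
\]

A \emph{rule} is a continuous map $\phi:[0,1]^k\to[0,1]^k$ such that $\sum_{a\in J_j}\phi_a(w)\ge3k_j/4$ for all $w$ and $j$. We say that $w$ \emph{obeys} $\phi$ if $w$ is heavy and $w_a\le\phi_a(w)$ for every $a$. Thus a rule inspects the proposed weights and may then disqualify a quarter of each team.

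\begin{lemma}\label{lem:brouwer}
For any two rules $\phi$ and $\phi'$, some $w$ obeys both.
\end{lemma}

\begin{proof}
By Brouwer's theorem, the coordinatewise minimum of $\phi$ and $\phi'$ has a fixed point $w$. Since $w_a\ge\phi_a(w)+\phi'_a(w)-1$, this point is heavy.
\end{proof}

For $z\in\R^d$, let
\[
\rho(z)=\inf_{\phi}\ \sup_{w\text{ obeys }\phi}\|M(w)-z\|~,
\]
where the infimum is over all rules, and define the estimator by
\[
\wh\theta_N\in\argmin_{z\in\R^d}\rho(z)~.
\]
The function $\rho$ is Lipschitz, both in $z$ and in the array, and it tends to infinity with $\|z\|$. Hence minimizers exist and one can be selected measurably.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\delta\in(0,1)$ and $N\ge4\kappa^qL$. For every distribution $P$ and every kernel $h:\cX^q\to\R^d$ with $\E\|h\|^2<\infty$, with probability at least $1-\delta$,
\[
\|\wh\theta_N-\theta\|\le C_q\,\ol\Delta~.
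\]
The same holds if up to $\ell$ observations are replaced by arbitrary points before the estimator is computed.
\end{theorem}

The dimension $d$ does not appear in the bound. For $q=1$ and $h(x)=x$ we have $\ol\Delta=\sqrt{\Tr(\Sigma)/N}+\sqrt{\lmax L/N}$, which is the rate of \cite{LuMe19}. Already for $q=d=1$, the estimator has to depend on $\delta$, and a condition of the form $N\ge cL$ is needed (see \cite{DeLeLuOl16}). Our constants grow quickly with $q$, and we have not tried to optimize them.

Theorem \ref{thm:main} follows from a property of the array itself.

\begin{theorem}\label{thm:geometry}
In the setting of Theorem \ref{thm:main}, with probability at least $1-\delta$, for every $\eps>0$ there is a rule $\phi$ such that
\[
\|M(w)-\theta\|\le C_q\,\ol\Delta+\eps\qquad\text{for all $w$ that obey $\phi$.}
\]
\end{theorem}

Indeed, Lemma \ref{lem:brouwer} and the triangle inequality give $\|z-z'\|\le\rho(z)+\rho(z')$ for all $z,z'$. Therefore $\|\wh\theta_N-\theta\|\le2\rho(\theta)$, and Theorem \ref{thm:geometry} says that $\rho(\theta)\le C_q\ol\Delta$. The rule in Theorem \ref{thm:geometry} depends on $P$ and on the sample, but the statistician need not know it. Comparing two large sets of observations through their intersection is familiar from the resilience argument of Steinhardt, Charikar, and Valiant \cite{StChVa18}. Lemma \ref{lem:brouwer} makes this possible when the sets depend on each other.

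The next result shows that the powers of $L$ in \eqref{eq:delta} cannot be improved.

\begin{theorem}\label{thm:lower}
Fix $q$ and $\delta\in(0,1)$. Let $\wt\theta_N$ be a function of the values of $h$ at the $q$-tuples of distinct observations. Suppose that $c_{S,\cP}\ge0$ are numbers such that, for all large $N$, all $P$ and all bounded real kernels $h$, with probability at least $1-\delta$,
\[
|\wt\theta_N-\theta|\le\sum_{\emptyset\ne S\subset[q]}N^{-|S|/2}\sum_{\cP\vdash S}c_{S,\cP}\|h_S\|_\cP~.
\]
Then, for every kernel $h$, every $S$ and every $\cQ\vdash S$,
\[
\sum_{\cP\vdash S}c_{S,\cP}\|h_S\|_\cP\ge\Big(\frac{\log(1/\delta)}{4q}\Big)^{|\cQ|/2}\|h_S\|_\cQ~.
\]
\end{theorem}

Thus, for $\delta\le1/2$, every guarantee of this form is at least $\Delta/C_q$, whatever the kernel. The theorem does not rule out better estimators that exploit the structure of one particular kernel.

As an application, consider a smooth function of the mean $\mu$ of a random vector $X\in\R^d$. Below, the norm of a multilinear form is its supremum over unit vectors.

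\begin{corollary}\label{cor:smooth}
Let $q<s\le q+1$, and let $f:\R^d\to\R$ satisfy $\|D^jf(x)\|\le1$ for $j\in[q]$ and $\|D^qf(x)-D^qf(y)\|\le\|x-y\|^{s-q}$ for all $x,y$. For $N\ge C_qL$ there is an estimator $\wh f_N$ such that, whenever $X$ has a covariance matrix $\Sigma$, with probability at least $1-\delta$,
\[
|\wh f_N-f(\mu)|\le C_q\left(\sqrt{\frac{\lmax L}{N}}+\Big(\frac{\Tr(\Sigma)+\lmax L}{N}\Big)^{s/2}\right)~.
\]
\end{corollary}

This is the rate found by Koltchinskii and Zhilova \cite{KoZh21} for Gaussian observations. The reduction to a polynomial by sample splitting and Taylor expansion is standard (see Koltchinskii and Li \cite{KoLi23}). What is new is that a second moment suffices.

\section{Proofs}\label{sec:proof}

The plan for Theorem \ref{thm:geometry} is to remove the teams one at a time. A weighted average over one team is small if the team's exceptional blocks are disqualified. The resulting bound involves Hilbert norms of tensors in which that team no longer appears. Each such norm is an inner product with a unit vector that depends continuously on $w$, so the argument can be repeated with the next team.

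We need some notation. For $T\in L_2(P)\otimes F$, viewed as an $F$-valued function on $\cX$, and a block $B$, let $T[B]=|B|^{-1}\sum_{i\in B}T(X_i)$. If $F=F_1\otimes\cdots\otimes F_r$, $t_i\in F_i$ and $Q\subset[r]$, then $T\cdot t_Q$ is the contraction of $T$ with the vectors $t_i$, $i\in Q$. It belongs to $L_2(P)\otimes\bigotimes_{i\notin Q}F_i$, and $\|T\cdot t_Q\|$ is its Hilbert norm.

The main lemma is a multilinear version of the uniform majority lemma of \cite{LuMe19}. As in that paper, we apply the bounded differences inequality to the largest fraction of exceptional blocks. To handle the directions we use Gaussian perturbations, following Catoni and Giulini \cite{CaGi17}; see \cite{DeLe22} for their use with medians of means and \cite{Zhi24} for tensors. Sign patterns of polynomials were used for medians of means by Depersin \cite{Dep20}.

\begin{lemma}\label{lem:majority}
For every $q\ge1$ and $\alpha\in(0,1)$ there are $c\in(0,1]$ and $K\ge1$ with the following property. Let $F_1,\ldots,F_r$ be separable Hilbert spaces, where $1\le r\le q$, and let $B_1,\ldots,B_n$ be disjoint blocks of size $m$. Let $1\le D\le cn$, and let
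\[
T:\R^D\to L_2(P)\otimes F_1\otimes\cdots\otimes F_r
\]
be a polynomial of degree at most $q$ with $\int T(u)\,dP=0$ for all $u$. Then, with probability at least $1-e^{-cn}$, for all $u\in\R^D$ and all $t_i\in F_i$ with $\|t_i\|\le1$, the inequality
\begin{equation}\label{eq:majority}
\big|\inr{T(u)[B_a],t_1\otimes\cdots\otimes t_r}\big|
\le\frac K{\sqrt m}\sum_{R\subset[r]}n^{-|R|/2}\,\big\|T(u)\cdot t_{[r]\setminus R}\big\|
\end{equation}
fails for at most $\alpha n$ indices $a$.
\end{lemma}

\begin{proof}
Assume first that the $F_i$ are finite dimensional, and put $\eta=\alpha/(3\cdot2^{q+1})$. For $g=(g_1,\ldots,g_r)\in F_1\times\cdots\times F_r$, let
\[
\xi_a(u,g)=\inr{T(u)[B_a],g_1\otimes\cdots\otimes g_r}~,\qquad
\sigma(u,g)=\|T(u)\cdot g_{[r]}\|~,
\]
and
\[
Y(g)=\sup_{u\in\R^D}\frac1n\sum_{a=1}^n\IND_{\{\eta m\,\xi_a(u,g)^2>\sigma(u,g)^2\}}~.
\]
By continuity, the supremum may be restricted to rational $u$.

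Fix $g$. Since $\E\xi_a(u,g)^2=\sigma(u,g)^2/m$, each indicator has expectation at most $\eta$. Given the sample, the indicators record which of $n$ polynomials in $u$, of degree at most $2q$, are positive. Warren's theorem \cite{War68} states that $n\ge D$ real polynomials of degree at most $p$ in $D$ variables realize at most $(4epn/D)^D$ sign vectors in $\{-1,1\}^n$. Applying it after subtracting a small positive constant from each polynomial, we see that the vector of indicators takes at most $(8eqn/D)^D$ values. Symmetrization and the maximal inequality for finitely many Rademacher sums now give
\[
\E Y(g)\le\eta+2\sqrt{\frac{2D}{n}\log\frac{8eqn}{D}}\le2\eta~,
\]
provided that $c$ is small enough in terms of $q$ and $\eta$. We also require $c\le\eta^2$.

Changing one block changes $Y(g)$ by at most $1/n$. The bounded differences inequality (see \cite[Section 6.1]{BoLuMa13}) therefore gives $\E e^{\lambda(Y(g)-\E Y(g))}\le e^{\lambda^2/(8n)}$ for all $\lambda$. With $\lambda=4\eta n$,
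\[
\E\exp\big(4\eta n(Y(g)-2\eta)\big)\le e^{2\eta^2n}~.
\]

Next we average over $g$. Let $\beta=2\eta^2n/q$, and let $\gamma_t$ be the law of $(t_i+\beta^{-1/2}G_i)_{i\le r}$, where the $G_i$ are independent standard normal vectors in $F_i$. By Fubini's theorem and Markov's inequality, with probability at least $1-e^{-\eta^2n}$,
\begin{equation}\label{eq:prior}
\int\exp\big(4\eta n(Y(g)-2\eta)\big)\,d\gamma_0(g)\le e^{3\eta^2n}~.
\end{equation}
Suppose that \eqref{eq:prior} holds. If all $\|t_i\|\le1$, then $\mathrm{KL}(\gamma_t\|\gamma_0)\le\beta r/2\le\eta^2n$. The variational inequality $\int\psi\,d\gamma_t\le\log\int e^\psi d\gamma_0+\mathrm{KL}(\gamma_t\|\gamma_0)$ then yields
\begin{equation}\label{eq:posterior}
\int Y\,d\gamma_t\le3\eta\qquad\text{for all such $t$.}
\end{equation}

It remains to remove the perturbation. Fix $u$ and $t$. Expanding the tensor product gives orthogonal terms, so
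\[
\ol\sigma^2:=\int\sigma(u,g)^2\,d\gamma_t(g)=\sum_{R\subset[r]}\beta^{-|R|}\big\|T(u)\cdot t_{[r]\setminus R}\big\|^2~.
\]
By Markov's inequality, $\sigma(u,g)^2\le2^{q+1}\ol\sigma^2$ outside a set of $\gamma_t$-measure at most $2^{-q-1}$. Now perturb $t_1,\ldots,t_r$ one after the other. Given the earlier steps, each step adds a symmetric random variable to $\xi_a$, so with probability at least $1/2$ it does not decrease $|\xi_a|$. Hence $|\xi_a(u,g)|\ge|\xi_a(u,t)|$ on a set of $\gamma_t$-measure at least $2^{-q}$.

Call $a$ exceptional if $\eta m\,\xi_a(u,t)^2>2^{q+1}\ol\sigma^2$. For an exceptional $a$, the two estimates above show that $\eta m\,\xi_a(u,g)^2>\sigma(u,g)^2$ on a set of $\gamma_t$-measure at least $2^{-q-1}$. By \eqref{eq:posterior}, the fraction of exceptional indices is at most $2^{q+1}\cdot3\eta=\alpha$. All other indices satisfy \eqref{eq:majority} with
\[
K=(2^{q+1}/\eta)^{1/2}\big(q/(2\eta^2)\big)^{q/2}~.
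\]

In the general case, project each $F_i$ onto the span of its first $p$ basis vectors, and let $\Omega_p$ be the event \eqref{eq:prior} for the projected polynomial. With probability at least $1-e^{-cn}$, infinitely many $\Omega_p$ occur. On that event, for any $u$ and $t$, the set of exceptional indices is the same along some subsequence of these $p$. Both sides of \eqref{eq:majority} converge as $p\to\infty$, which proves the lemma.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:geometry}}

Let $n_q=q2^{q^2}$ and $\alpha=1/(8n_q)$, and take $c$ and $K$ from Lemma \ref{lem:majority}. We choose
\[
\kappa=\max\big\{8,\lceil(2+\log n_q)/c\rceil\big\}~.
\]
Since $k\le2\kappa^q\ell\le4\kappa^qL\le N$, we have $m\ge N/(2k)$, and so $m\ell\ge N/(4\kappa^q)$. All the objects defined below refer to the sample before any replacement.

\medskip\noindent\emph{Partial averages.}
For $A\subset S$, let $T_{S,A}(w)\in H_{S_0\setminus A}$ be obtained from $h_S$ by integrating, for each $j\in A$, the $j$-th variable against the measure
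\[
\frac1{k_j}\sum_{a\in J_j}\frac{w_a}{m}\sum_{i\in B_a}\delta_{X_i}~.
\]
By Fubini's theorem, almost surely these tensors are well defined and are centered in each variable of $S\setminus A$. They are polynomials in $w$, and $T_{S,\emptyset}=h_S$. For heavy $w$, Hoeffding's decomposition gives
\begin{equation}\label{eq:hoeffding}
\|M(w)-\theta\|=\Big\|\sum_{S\neq\emptyset}\Big(\prod_{j\in S}\frac{k_j}{w(J_j)}\Big)T_{S,S}(w)\Big\|\le2^q\sum_{S\ne\emptyset}\|T_{S,S}(w)\|~.
\end{equation}
If $A\ne\emptyset$, $j=\min A$ and $A'=A\setminus\{j\}$, then
\begin{equation}\label{eq:peel}
T_{S,A}(w)=\frac1{k_j}\sum_{a\in J_j}w_a\,T_{S,A'}(w)[B_a]~,
\end{equation}
where the block average acts on the $j$-th variable.

\medskip\noindent\emph{A tree of directions.}
Fix $\eps>0$. For $x$ in a Hilbert space, put $\nu(x)=x/\max(\|x\|,\eps)$. This map is continuous, and
\begin{equation}\label{eq:nu}
\|\nu(x)\|\le1~,\qquad\|x\|\le\inr{x,\nu(x)}+\eps~.
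\end{equation}
For each nonempty $S$ we build a rooted tree. A node is a triple $v=(A,\cP,t)$, where $A\subset S$, $\cP\vdash S_0\setminus A$, and $t=(t_I)_{I\in\cP}$ consists of continuous maps $t_I$ from $[0,1]^k$ into the unit ball of $H_I$. The \emph{value} of the node is
\[
V_v(w)=\Big\langle T_{S,A}(w),\bigotimes_{I\in\cP}t_I(w)\Big\rangle~.
\]
The root has $A=S$, $\cP=\{\{0\}\}$ and $t_{\{0\}}(w)=\nu(T_{S,S}(w))$. Nodes with $A=\emptyset$ are leaves.

Let $v$ be an internal node, $j=j(v)=\min A$ and $A'=A\setminus\{j\}$. For every subfamily $\cR\subset\cP$, put
\[
I_\cR=\{j\}\cup\bigcup_{I\in\cR}I~,\qquad
x_{v,\cR}(w)=T_{S,A'}(w)\cdot t_{\cP\setminus\cR}(w)\in H_{I_\cR}~.
\]
The node $v$ has one child $v_\cR$ for each $\cR$. The child has set $A'$ and partition $(\cP\setminus\cR)\cup\{I_\cR\}$. It keeps the maps $t_I$ for $I\in\cP\setminus\cR$, and its new map is $t_{I_\cR}=\nu(x_{v,\cR})$. Its value is $\inr{x_{v,\cR},\nu(x_{v,\cR})}$, so by \eqref{eq:nu},
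\begin{equation}\label{eq:child}
\|x_{v,\cR}(w)\|\le V_{v_\cR}(w)+\eps~.
\end{equation}
At an internal node $|\cP|\le q$, so there are at most $2^q$ children. All the trees together thus have at most $2^q\cdot q2^{q(q-1)}=n_q$ internal nodes. Their sets $A$ and partitions $\cP$ depend neither on the sample nor on $\eps$.

\medskip\noindent\emph{The good event.}
Consider the triple $(S,A,\cP)$ of an internal node, with $j$ and $A'$ as above, and condition on the teams $J_i$ with $i>j$. Then $T_{S,A'}$ is a fixed polynomial, centered in the $j$-th variable, with values in $H_j\otimes\bigotimes_{I\in\cP}H_I$. It involves only the weights of those teams. We may therefore take
\[
D=\max\Big(1,\sum_{i>j}k_i\Big)\le2k_j/\kappa\le ck_j
\]
and apply Lemma \ref{lem:majority} to the $k_j$ blocks of $J_j$. With probability at least $1-n_qe^{-c\kappa\ell}\ge1-\delta$, its conclusion holds for all these triples. We work on this event, which does not depend on $\eps$.

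For an internal node $v$ with $j(v)=j$, and for $a\in J_j$, define
\begin{align*}
\xi_{v,a}(w)&=\Big\langle T_{S,A'}(w)[B_a],\bigotimes_{I\in\cP}t_I(w)\Big\rangle~,\\
\tau_v(w)&=\frac K{\sqrt m}\sum_{\cR\subset\cP}k_j^{-|\cR|/2}\|x_{v,\cR}(w)\|~.
\end{align*}
Lemma \ref{lem:majority} is uniform in the weights and in the directions, so it does not matter that the $t_I(w)$ depend on the whole sample. For every $w$, at most $\alpha k_j$ blocks of $J_j$ satisfy $|\xi_{v,a}(w)|>\tau_v(w)$.

\medskip\noindent\emph{The rule.}
Let $\chi:\R\to[0,1]$ be continuous, equal to $1$ on $(-\infty,0]$ and to $0$ on $[\eps,\infty)$. If $B_a$ contains a replaced observation, put $\phi_a=0$. For every other $a\in J_j$, put
\[
\phi_a(w)=\min_{v:\,j(v)=j}\chi\big(|\xi_{v,a}(w)|-\tau_v(w)\big)~,
\]
where the minimum runs over the internal nodes of all the trees. The map $\phi$ is continuous. For each $w$, we have $\phi_a(w)=1$ for all but at most $n_q\alpha k_j+\ell\le k_j/4$ indices $a\in J_j$. Hence $\phi$ is a rule.

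Let $w$ obey $\phi$. It vanishes on the blocks that contain replaced observations, so the replacements do not affect $M(w)$. If $a\in J_j$ and $w_a>0$, then $\phi_a(w)>0$, and hence $|\xi_{v,a}(w)|\le\tau_v(w)+\eps$ whenever $j(v)=j$. By \eqref{eq:peel}, \eqref{eq:child} and $k_j\ge\ell$, every internal node satisfies
\[
|V_v(w)|\le\tau_v(w)+\eps\le\frac K{\sqrt m}\sum_{\cR\subset\cP}\ell^{-|\cR|/2}\big(V_{v_\cR}(w)+\eps\big)+\eps~.
\]
Set $W_v=\ell^{(|\cP|-1)/2}|V_v(w)|$. The partition of $v_\cR$ has $|\cP|-|\cR|+1$ parts, so the last display implies
\[
W_v\le\frac{2^qK}{\sqrt{m\ell}}\,\max_{\cR\subset\cP}W_{v_\cR}+O(\eps)~.
\]
Here and below, the constant in $O(\eps)$ depends only on $q$ and $\ell$. At a leaf, $W_v\le\ell^{(|\cP|-1)/2}\|h_S\|_\cP$. At the root, $\|T_{S,S}(w)\|\le W_v+\eps$ by \eqref{eq:nu}. Every leaf has depth $|S|$, and therefore
\[
\|T_{S,S}(w)\|\le\Big(\frac{2^qK}{\sqrt{m\ell}}\Big)^{|S|}\max_{\cP\vdash S_0}\ell^{(|\cP|-1)/2}\|h_S\|_\cP+O(\eps)~.
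\]
Since $m\ell\ge N/(4\kappa^q)$ and $\ell\le2L$, inequality \eqref{eq:hoeffding} gives $\|M(w)-\theta\|\le C_q\ol\Delta+O(\eps)$. As $\eps$ was arbitrary, the theorem follows.
\qed

\subsection*{Proof of Theorem \ref{thm:lower}}

Fix $S$ and $\cQ\vdash S$, and put $b=\log(1/\delta)/(4q)$. Let $P$ be uniform on $\R/\mathbb Z$. For $I\in\cQ$ and large $N$, set $p_I=b/N^{|I|}$ and
\[
g_I=1-p_I^{-1}\IND_{\{\sum_{i\in I}x_i\in[0,p_I)\}}~,\qquad g=\prod_{I\in\cQ}g_I~.
\]
Integrating $g$ in any variable of $S$ gives zero. Thus $g$ has mean zero and equals its component $g_S$.

Consider the event that, for each $I\in\cQ$, no $|I|$ distinct observations have their sum in $[0,p_I)$. Given the earlier observations, each new one has to avoid a set of measure at most $\sum_IN^{|I|-1}p_I\le qb/N$. The event therefore has probability at least $(1-qb/N)^N$, which tends to $\delta^{1/4}>\delta$.

On this event, all the observed values of $g$ equal $1$. The estimator then returns $1$, because by assumption it makes no error on the constant kernel $1$. Hence, for large $N$,
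\begin{equation}\label{eq:lower}
1\le N^{-|S|/2}\sum_{\cP\vdash S}c_{S,\cP}\|g\|_\cP~.
\end{equation}

For every $\cP$ we have $\|g\|_\cP\le\|g\|_2\le\prod_Ip_I^{-1/2}=N^{|S|/2}b^{-|\cQ|/2}$. If $\cQ$ does not refine $\cP$, then some $J\in\cP$ splits some $I\in\cQ$ into two nonempty sets. The integral of $|g_I|$ in any one variable is at most $2$. By Schur's test, $g_I$ has operator norm at most $2$ across this split. Operator norms multiply under tensor products, so
\[
\|g\|_\cP\le\|g\|_{\{J,S\setminus J\}}\le2\prod_{I'\ne I}\|g_{I'}\|_2=o(N^{|S|/2})~.
\]
Letting $N\to\infty$ in \eqref{eq:lower}, we find that the sum of $c_{S,\cP}$ over the partitions $\cP$ refined by $\cQ$ is at least $b^{|\cQ|/2}$. For these partitions, $\|h_S\|_\cP\ge\|h_S\|_\cQ$ for every kernel $h$, and the claim follows.
\qed

\subsection*{Proof of Corollary \ref{cor:smooth}}

Put $r_N=\sqrt{(\Tr(\Sigma)+\lmax L)/N}$. Theorem \ref{thm:main} with $q=1$, applied to half of the sample, gives a point $\mu_0$ such that $\|\mu_0-\mu\|\le Cr_N$ with probability at least $1-\delta/2$, where $C$ is universal. Condition on such a half sample. Apply Theorem \ref{thm:main} to the other half, with confidence parameter $\delta/2$ and kernel
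\[
h(x_1,\ldots,x_q)=\sum_{j=0}^q\frac1{j!}D^jf(\mu_0)[x_1-\mu_0,\ldots,x_j-\mu_0]~.
\]
Its mean is the Taylor polynomial of $f$ at $\mu_0$, evaluated at $\mu$. Hence $|\theta-f(\mu)|\le(Cr_N)^s$. Writing $x_i-\mu_0=(x_i-\mu)+(\mu-\mu_0)$ shows that $h_S$ is a multilinear form in $(x_i-\mu)_{i\in S}$, of norm at most $C_q(1+r_N)^{q-|S|}$.

Let $\lambda_l$ and $e_l$ be the eigenvalues and orthonormal eigenvectors of $\Sigma$. If $|I|=p$ and $\E t_I^2\le1$, Bessel's inequality gives
\[
\E\Big[t_I\bigotimes_{i\in I}(X_i-\mu)\Big]=\sum_{l_1,\ldots,l_p}y_{l_1\ldots l_p}\bigotimes_{i=1}^p\sqrt{\lambda_{l_i}}\,e_{l_i}
\qquad\text{with}\quad\sum y_{l_1\ldots l_p}^2\le1~.
\]
Carry out the sum over $l_p$ first, and apply the Cauchy--Schwarz inequality to the remaining indices. This expresses the tensor as a sum of elementary tensors whose norms add up to at most $\lmax^{1/2}\Tr(\Sigma)^{(p-1)/2}$. Consequently, for $\cP\vdash S$,
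\begin{align*}
N^{-|S|/2}L^{|\cP|/2}\|h_S\|_\cP
&\le C_q(1+r_N)^{q-|S|}\Big(\frac{\lmax L}N\Big)^{|\cP|/2}\Big(\frac{\Tr(\Sigma)}N\Big)^{(|S|-|\cP|)/2}\\
&\le C_q(1+r_N)^{q-1}\sqrt{\frac{\lmax L}N}~.
\end{align*}
The last expression is at most $C_q\sqrt{\lmax L/N}$ if $r_N\le1$, and at most $C_qr_N^s$ otherwise.
\qed

\section{Computational considerations}

The array $M$ has at most $C_qL^q$ entries and is formed with at most $N^q$ evaluations of the kernel. The optimization over rules, however, does not give a practical algorithm. For real kernels of order two, constant rules suffice, and one can use a spectral filter in the style of Diakonikolas et al.\ \cite{DKKLMS19}.

Take two teams of $n=\lceil2^{24}L\rceil$ blocks each, with blocks of size $m=\lfloor N/(2n)\rfloor$, so that $M$ is an $n\times n$ matrix. Start from the weights $x=y=(1,\ldots,1)$ and repeat the following round as long as $\sum_ax_a\ge3n/4$.
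\begin{enumerate}
\item Compute $\ol\theta=x^TMy/(\sum_ax_a\sum_by_b)$, the matrix $A$ with entries $A_{ab}=\sqrt{x_ay_b}\,(M_{ab}-\ol\theta)$, and $\sigma=\|A\|_\op$. Stop if $\sigma=0$.
\item Find unit vectors $p,p'$ with $Ap'=\sigma p$ and $A^Tp=\sigma p'$. Replace $x_a$ by $x_a-\omega p_a^2$ and $y_b$ by $y_b-\omega(p'_b)^2$, where $\omega$ is the largest number that keeps all weights nonnegative.
\end{enumerate}
The output is the value of $\ol\theta$ from the round with the smallest $\sigma$. The vectors $x$ and $y$ always have the same total. The singular vectors vanish where the weights do, so every update sets a new weight to zero. Thus there are at most $2n$ rounds, each computing one top singular pair.

\begin{theorem}\label{thm:algorithm}
Let $q=2$, $d=1$ and $N\ge2n$. With probability at least $1-\delta$, the output is within $C\Delta$ of $\theta$, where $C$ is a universal constant.
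\end{theorem}

\begin{proof}
Let $M^0=(M_{ab}-\theta)$, and write $\|\cdot\|_{\infty\to1}$ for the maximum of the bilinear form of a matrix over pairs of sign vectors. We first show that
\begin{equation}\label{eq:cut}
\E\|M^0\|_{\infty\to1}\le Cn^2\Delta~.
\end{equation}
The components $h_{\{1\}}$ and $h_{\{2\}}$ contribute at most $n^2(\|h_{\{1\}}\|_2+\|h_{\{2\}}\|_2)/\sqrt m$. Let $\Gamma$ be the matrix of block averages of $g=h_{\{1,2\}}$. For i.i.d.\ $Z_a$ and independent random signs $\zeta_a$, symmetrization and contraction \cite{LeTa91} give
\begin{equation}\label{eq:contraction}
\E\sup_f\sum_{a=1}^n|f(Z_a)|\le n\sup_f\E|f(Z_1)|+4\,\E\sup_f\Big|\sum_{a=1}^n\zeta_af(Z_a)\Big|~.
\end{equation}
Condition on the second team, and apply \eqref{eq:contraction} to the row sums $\sum_bs_b\Gamma_{ab}$, indexed by $s\in\{-1,1\}^n$. Let $Y_b\in L_2(P)$ be the average of $g$ over block $b$ in its second variable. We obtain
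\[
\E\|\Gamma\|_{\infty\to1}\le\frac n{\sqrt m}\,\E\sup_{\|t\|\le1}\sum_b|\inr{t,Y_b}|+4\sum_b\E\Big|\sum_a\zeta_a\Gamma_{ab}\Big|~.
\]
By \eqref{eq:contraction} again, the expected supremum is at most $(n\|g\|_\op+4\sqrt n\|g\|_2)/\sqrt m$. Also $\E\Gamma_{ab}^2=\|g\|_2^2/m^2$. Hence $\E\|\Gamma\|_{\infty\to1}\le(n^2\|g\|_\op+8n^{3/2}\|g\|_2)/m$, which proves \eqref{eq:cut}.

Next we delete a few rows and columns, as is done for random graphs in \cite{LeLeVe17}. Grothendieck's factorization theorem (see \cite{Pis12}) provides probability vectors $\pi,\pi'$ such that, for all $u,v\in\R^n$,
\[
|u^TM^0v|\le2\|M^0\|_{\infty\to1}\Big(\sum_a\pi_au_a^2\Big)^{1/2}\Big(\sum_b\pi'_bv_b^2\Big)^{1/2}~.
\]
Put $\eps=2^{-10}$, and delete the indices at which $\pi$ or $\pi'$ exceeds $4/(\eps n)$. At most $\eps n/2$ rows and columns are deleted. By \eqref{eq:cut}, with probability at least $1/2$, the remaining submatrix has operator norm at most $\Lambda=C'n\Delta$, where $C'$ is universal.

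Let $Z$ be the least number of rows and columns whose deletion from $M^0$ leaves operator norm at most $\Lambda$. Changing one of the $2n$ blocks changes $Z$ by at most one, and $\PROB\{Z\le\eps n/2\}\ge1/2$. The bounded differences inequality gives first $\E Z\le\eps n/2+\sqrt{n\log2}\le3\eps n/4$, and then $Z\le\eps n$ with probability at least $1-e^{-\eps^2n/16}\ge1-\delta$. On this event, fix such a set of rows and columns and call them bad. The others are good.

Consider any round. Let $\ol x,\ol y$ be the weights restricted to the good indices; each has total at least $n/2$. Taking square roots coordinatewise, we have $\sqrt x^{\,T}A\sqrt y=0$. Hence $|\sqrt{\ol x}^{\,T}A\sqrt{\ol y}|\le2\sqrt\eps\,n\sigma$. On the other hand,
\[
\sqrt{\ol x}^{\,T}A\sqrt{\ol y}=\ol x^TM^0\ol y+(\theta-\ol\theta)\sum_a\ol x_a\sum_b\ol y_b~,\qquad|\ol x^TM^0\ol y|\le n\Lambda~.
\]
It follows that
\begin{equation}\label{eq:certificate}
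n|\ol\theta-\theta|\le4\Lambda+\sigma/4~.
\end{equation}

Suppose that $\sigma>20\Lambda$. Then the good submatrix of $A$ has norm at most $\Lambda+n|\ol\theta-\theta|<\sigma/2$. Let $\ol p$ be the restriction of $p$ to the good indices. If both $p$ and $p'$ had norm at most $1/3$ on the bad indices, we would get
\[
\tfrac89\sigma\le\sigma\|\ol p\|^2=\ol p^{\,T}Ap'\le\tfrac12\sigma+\tfrac13\sigma~,
\]
which is false. So the round removes weight at least $\omega/9$ from the bad indices.

The bad indices start with total weight at most $\eps n$. As long as every round has $\sigma>20\Lambda$, the total of $x$ therefore drops by at most $9\eps n<n/4$, and the algorithm continues. Since it terminates, some round has $\sigma\le20\Lambda$. By \eqref{eq:certificate}, the output is within $9\Lambda/n=9C'\Delta$ of $\theta$.
\end{proof}

For $q\ge3$ we do not know whether the accuracy of Theorem \ref{thm:main} can be reached in time polynomial in $N$. The benchmark then involves injective norms of tensors, which are hard to compute in general, and we leave this question open.

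\end{document}
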